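\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dhom}{d_{\rm hom}}

\title{Sharp Stability of Curvature Measures and Normal Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chazal, Cohen-Steiner, Lieutier and Thibert proved that if two compact sets with positive $\mu$-reach are at Hausdorff distance $\e$, then the curvature measures of their offsets differ by $O(\sqrt\e)$ on Lipschitz test functions. We show that the difference is $O(\e)$ on $C^{1,1}$ test functions and $O(\e^{s/2})$ on test functions of H\"older regularity $s<2$. These exponents are optimal. We also show that no offset is needed: the same rates hold for two sets at homotopy distance $\e$, under a mass bound, and their normal cycles are $O(\sqrt\e)$ apart in the flat norm. This gives the optimal rate in a recent continuity theorem of Cohen-Steiner and Commaret, and extends their linear estimate for total curvatures to isotropic and anisotropic curvature measures.
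\end{abstract}

\noindent{\bf Key-words:} curvature measures, normal cycle, geometric inference, $\mu$-reach, persistent homology.

\section{Introduction}

\paragraph{Motivation.}
Suppose that a shape is known up to an error $\e$ in position. How accurately is its curvature known? A perturbation of height $\e$ can tilt the normals by $\sqrt\e$ while keeping the curvature bounded. Any argument that compares normals point by point therefore loses a square root.

Curvature measures, however, are integrated against a test function, and the errors on the normals oscillate. One may hope that they cancel when the test function is smooth enough. We show that they do, and we determine how much smoothness is needed.

A second question concerns scale. Replacing a shape by an offset regularizes it, but also changes its curvature. We give estimates that apply to the shape itself, even if it has corners or concave edges. Their constants involve only a bound on its total absolute curvatures.

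\paragraph{Related previous works.}
Our starting point is the theorem of Chazal, Cohen-Steiner, Lieutier and Thibert \cite[Theorem 4]{CCLT}. It bounds by $O(\sqrt\e)$ the bounded Lipschitz distance between the curvature measures of the $r$-offsets of two $\e$-close sets whose $\mu$-reaches exceed $r$. It covers Federer's measures \cite{Fed} and the anisotropic measure of Cohen-Steiner and Morvan \cite{CM}. Chazal, Cohen-Steiner and M\'erigot \cite{CCM} estimate the curvature measures of a set with positive reach at the same rate. For convex bodies, Hug and Schneider \cite{HS} obtain the exponent $1/2$ for support measures and $1/(2d+1)$ for normal cycles.

Linear rates are known for \emph{total} curvatures. Cohen-Steiner and Edelsbrunner \cite{CE} obtained such rates for curves and surfaces by combining integral geometry with the stability of persistence. Cohen-Steiner and Commaret \cite{CC24} obtained them for all intrinsic volumes, in terms of the homotopy distance. The work closest to ours is \cite{CC26}, where the same authors prove that the normal cycle is continuous for this distance under a mass bound. Their proof uses compactness and Fu's uniqueness theorem \cite{Fu}, and gives no rate. They remark that the arguments of \cite{CC24} do not seem suited to the whole normal cycle.

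From \cite{CE,CC24} we take the idea of writing a curvature integral as an average of Euler characteristics and of comparing these by persistence. Faifman and Hofst\"atter \cite{FH} showed that all smooth valuations have Crofton formulas of this kind. To reach optimal exponents we need a formula with sharp control at each scale, and we build one from band-limited kernels.

\paragraph{Contributions.}
Theorem \ref{thm:offsets} replaces the rate $\sqrt\e$ of \cite{CCLT} by $\e^{s/2}$ for test functions of regularity $0<s\le2$, under weaker hypotheses. The case $s=1$ is the theorem of \cite{CCLT}, and $s=2$ gives a linear rate. All these exponents are optimal. Theorem \ref{thm:general} gives the same rates, and a flat norm estimate, for all the sets treated in \cite{CC26}. These include sets with positive reach, compact definable sets and WDC sets. To our knowledge, no rate was known in this generality beyond the intrinsic volumes. As a consequence, a sample determines the curvature measures of a set with positive $\mu$-reach and finite mass at a linear rate, and not only those of its offsets.

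\paragraph{Outline.}
Sections \ref{sec:dist} and \ref{sec:curv} collect the definitions and the known results that we use. Section \ref{sec:results} states the theorems and proves their optimality, and Section \ref{sec:clouds} applies them to point clouds. The proofs occupy Sections \ref{sec:conic} to \ref{sec:proofs}.

\section{Background on distance functions and distances between sets}\label{sec:dist}

Throughout, $d\ge2$. The letter $C$ denotes positive constants depending only on $d$, and a subscript indicates a further dependence. We write $B(a,R)$ for a closed ball and $B(R)=B(0,R)$. The least number of balls of radius $r$ covering $S$ is $\N(S,r)$.

\subsection{Critical function and $\mu$-reach}

Let $K\subset\R^d$ be compact and nonempty, with distance function $d_K$ and offsets $K_r=\{d_K\le r\}$. For $x\notin K$, let $\partial d_K(x)$ be the convex hull of the vectors $(x-q)/|x-q|$, where $q$ ranges over the points of $K$ nearest to $x$. Let $\nabla_K(x)$ be its element of least norm. The critical function and the $\mu$-reach, for $0<\mu\le1$, are
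\[
\chi_K(r)=\inf_{d_K(x)=r}|\nabla_K(x)|,\qquad r_\mu(K)=\inf\{r>0:\chi_K(r)<\mu\}.
\]
The function $\chi_K$ is lower semicontinuous, and $r_1(K)$ is the reach of $K$.

\begin{known}[\cite{CCL}; see {\cite[Theorem 1]{CCLT}}]\label{known:sep}
Let $d_H(K,K')\le\e$, $R=r_\mu(K)$ and $\mu'<\mu$. Then $\chi_{K'}(t)>\mu'$ whenever $4\e/(\mu-\mu')^2<t<R-3\sqrt{\e R}$.
\end{known}

The next lemma is classical; see \cite{Gr} and \cite[Section 2]{CC24}.

\begin{lemma}\label{lem:flow}
Suppose that $\chi_K\ge\mu>\mu'>0$ on $(a,b]$, where $0\le a<b$. There is a smooth vector field $W$ on $\R^d\setminus K$ with $|W|\le1$ such that $W(x)\cdot v\le-\mu'$ whenever $a<d_K(x)\le b$ and $v\in\partial d_K(x)$. Following $W$ down to the level $a$ defines a strong deformation retraction of $K_b$ onto $K_a$. The function $d_K$ does not increase along its paths, and the path of $x\notin K_a$ has length at most $(d_K(x)-a)/\mu'$.
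\end{lemma}

Indeed, the constant field $-\nabla_K(x)/|\nabla_K(x)|$ is suitable near $x$, by upper semicontinuity of $\partial d_K$. These fields are glued by a partition of unity.

\subsection{Homotopy distance and persistence distance}

Let $X,Y\subset\R^d$ be compact. Following \cite{CC24,CC26}, $\dhom(X,Y)$ is the infimum of the $\e$ for which there are continuous maps $a:X\to Y$ and $b:Y\to X$ that move points by at most $\e$, such that $b\circ a$ and $a\circ b$ are homotopic to the identities through maps that move points by at most $2\e$.

An \emph{$\e$-acyclic relation} is a closed set $A\subset X\times Y$ on which $|x-y|\le\e$, and whose projections to $X$ and $Y$ have fibres with the homology of a point. A sequence $X_j$ \emph{converges acyclically} to $X$ if there are $\e_j$-acyclic relations between $X_j$ and $X$ with $\e_j\to0$. Homology is \v Cech homology over a fixed field.

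Our proofs need only the following weaker notion of closeness.

\begin{definition}
The \emph{persistence distance} $d_P(X,Y)$ is the infimum of the $\e$ such that, for every $1$-Lipschitz $h:\R^d\to\R$ and every $k$, the persistence modules $H_k(X\cap\{h\le t\})$ and $H_k(Y\cap\{h\le t\})$, $t\in\R$, are $\e$-interleaved.
\end{definition}

Recall that an $\e$-interleaving consists of linear maps from each module at level $t$ to the other at level $t+\e$, commuting with the inclusions, whose two composites are the maps induced by inclusion from level $t$ to level $t+2\e$.

Interleavings compose, so $d_P$ satisfies the triangle inequality. The maps $a$ and $b$ above induce an interleaving, so $d_P\le\dhom$. An $\e$-acyclic relation $A$ also gives $d_P\le\e$, as in \cite{CC26}. Indeed, by the Vietoris--Begle theorem the two modules are those of the functions $h(x)$ and $h(y)$ on $A$, which differ by at most $\e$.

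\section{Background on normal cycles and curvature measures}\label{sec:curv}

\subsection{Normal cycles}

A \emph{smooth domain} is a nonempty compact $d$-dimensional $C^\infty$ submanifold with boundary $X\subset\R^d$. Let $n$ be its outer unit normal, and let $\kappa_i$ be the eigenvalues of $Dn$. We orient $\partial X$ by the frames $(e_1,\dots,e_{d-1})$ such that $(e_1,\dots,e_{d-1},n)$ is direct. The normal cycle $N(X)$ is the current of integration over $\{(x,n(x))\}\subset\R^d\times\R^d$. Its mass above a Borel set $A\subset\R^d$ is
\[
\nu_X(A)=\int_{A\cap\partial X}\prod_{i=1}^{d-1}\sqrt{1+\kappa_i^2}\;d\mathcal H^{d-1}.
\]
The flat norm of a current is $\mathcal F(T)=\sup\{T(\omega):\|\omega\|_\infty\le1,\ \|d\omega\|_\infty\le1\}$.

Sets with positive reach have normal cycles. If $\chi_K(r)>0$, the closure $V$ of the complement of $K_r$ has positive reach. As in \cite[Lemma 3]{CCLT}, one then has $N(K_r)=-i_\sharp N(V)$, where $i(x,n)=(x,-n)$. The same formula holds for a smooth domain and the closure of its complement. Fu \cite{Fu} gave a general definition of the normal cycle that includes these cases.

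\begin{known}[{\cite[Theorem 3.1]{RZ}}]\label{known:RZ}
If compact sets $V_j$ converge to $V$ in the Hausdorff distance and their reaches have a positive lower bound, then $N(V_j)\to N(V)$.
\end{known}

\begin{known}[\cite{CC26}]\label{known:CC}
Let smooth domains $X_j$ converge to a compact set $X$, for $\dhom$ or acyclically. If the masses of the $N(X_j)$ are bounded, then $X$ has a normal cycle and $N(X_j)\to N(X)$.
\end{known}

\begin{definition}
The \emph{relaxed mass} $\M(X)$ is the infimum of $\liminf_j\nu_{X_j}(\R^d)$ over the sequences of smooth domains converging to $X$, for $\dhom$ or acyclically.
\end{definition}

For a smooth domain, $\M(X)$ is the mass of $N(X)$. By \cite{CC26}, $\M(X)$ is finite for compact sets that have positive reach, are definable in an o-minimal structure, or are WDC.

\subsection{Curvature measures and test functions}

There are smooth $(d-1)$-forms $\omega_0,\dots,\omega_{d-1}$, whose coefficients depend only on $n$, such that the curvature measures are $\Phi^k_X(f)=N(X)(f(x)\,\omega_k)$; see \cite[Section 3]{CCLT}. For a smooth domain, $\Phi_X^k(f)$ is the integral over $\partial X$ of $f$ times the $k$-th elementary symmetric function of the $\kappa_i$. Each entry of the matrix-valued anisotropic measure $\overline H_X(f)$ is given in the same way by a form of this type, and the trace of $\overline H_X$ is $\Phi^1_X$. We take all these forms to vanish for $|n|\ge2$.

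Let $0<s\le3$, and write $s=m+\alpha$ with $m$ an integer and $0<\alpha\le1$. We denote by $\|f\|_s$ the $C^{m,\alpha}$ norm of $f$. Thus $\|f\|_1$ is the bounded Lipschitz norm and $\|f\|_2$ is the $C^{1,1}$ norm. For a form $\omega$ on $\R^d\times\R^d$, $\|\omega\|_s$ is the largest such norm of its coefficients. We say that $\omega$ \emph{lies above} $S$ if it vanishes outside $S\times\R^d$. Finally, we put
\[
\psi_s(\e)=\e^{s/2}\ \ (s<2),\qquad \psi_2(\e)=\e\log(e+1/\e),\qquad\psi_s(\e)=\e\ \ (s>2).
\]

\section{Sharp stability results}\label{sec:results}

\subsection{The case of offsets}

\begin{theorem}\label{thm:offsets}
Let $K,K'\subset\R^d$ be compact, with $d_H(K,K')\le\e$. Let $0<\mu\le1$ and $r>2\e>0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\chi_K\ge\mu$ and $\chi_{K'}\ge\mu$ on $[r-2\e,r]$;
\item[(b)] $r_\mu(K)\ge2r$ and $\e\le\mu^2r/20$, with no regularity assumption on $K'$.
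\end{itemize}
Then, for $0<s\le2$, $0\le k\le d-1$ and every compactly supported $f$,
\[
|\Phi^k_{K_r}(f)-\Phi^k_{K'_r}(f)|\le C_s\,\mu^{-d}\,\N(\spt f,r)\,r^{d-1-k}\,\|f(r\,\cdot)\|_s\Big(\frac{\e}{\mu r}\Big)^{s/2}.
\]
The bound for $k=1$ also holds for $\|\overline H_{K_r}(f)-\overline H_{K'_r}(f)\|$. If lengths are scaled so that $r=1$, then for $0<s\le3$ and every $(d-1)$-form $\omega$ lying above a bounded set $S$,
\[
|N(K_1)(\omega)-N(K'_1)(\omega)|\le C_s\,\mu^{-d}\,\N(S,1)\,\|\omega\|_s\,\psi_s(\e/\mu).
\]
\end{theorem}

The proof is completed in Section \ref{sec:proofs}. The hypotheses of \cite[Theorem 4]{CCLT} imply (a). In (b), some margin above $r$ is necessary. Two points at distance $2r+\e$ have $\mu$-reach larger than $r$, yet moving each of them by $\e$ can change the Euler characteristic of the offset.

For optimality, we repeat on a grid the one-point perturbation considered in \cite{CCLT}.

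\begin{proposition}\label{prop:sharp}
For $1\le k\le d-1$, and for $\overline H$, the exponent $s/2$ in Theorem \ref{thm:offsets} cannot be increased for any $0<s\le2$. No smoothness assumption on $f$ gives an exponent larger than $1$.
\end{proposition}

\begin{proof}
Let $\e\le1/100$ and $\lambda=\sqrt\e$. Put
\[
K=[-1,1]^{d-1}\times\{0\},\quad \Gamma=4\lambda\mathbb Z^{d-1}\cap[-\tfrac12,\tfrac12]^{d-1},\quad K'=K\cup(\Gamma\times\{\e\}).
\]
Then $d_H(K,K')=\e$, and (b) holds with $\mu=r=1$. Write $x=(x',x_d)$. Above each disc $|x'-q|\le\lambda$, $q\in\Gamma$, the upper boundary of $K_1$ is flat. That of $K'_1$ is part of the unit sphere centred at $(q,\e)$, because $\e+\sqrt{1-\lambda^2}>1$.

Fix a nonzero smooth function $\varphi\ge0$ supported in the unit disc. Fix a smooth $\zeta$, supported in $(1/2,3/2)$ and equal to $1$ on $[1,1.1]$. The function
\[
f(x)=\lambda^s\,\zeta(x_d)\sum_{q\in\Gamma}\varphi\big((x'-q)/\lambda\big)
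\]
satisfies $\|f\|_s\le C$ and $\Phi^k_{K_1}(f)=0$, while
\[
\Phi^k_{K'_1}(f)\ge\lambda^{s+d-1}\,\#\Gamma\int\varphi\ge\e^{s/2}/C.
\]
The case of $\overline H$ follows by taking the trace. For the last claim, take $K=\{0\}$, $K'=\{\e e_1\}$, and $f$ equal to $x_1$ on $B(2)$. The difference is then $\e\,\Phi^k_{B(1)}(1)$.
\end{proof}

\subsection{The case of general sets}

\begin{theorem}\label{thm:general}
Let $X,Y\subset\R^d$ be compact, with $M=\M(X)+\M(Y)<\infty$. Suppose that $d_P(X,Y)\le\e$, which holds in particular if $\dhom(X,Y)\le\e$. Then:
\begin{itemize}
\item[(i)] $\mathcal F(N(X)-N(Y))\le CM\sqrt\e$;
\item[(ii)] for $0<s\le3$ and every $(d-1)$-form $\omega$,
\[|N(X)(\omega)-N(Y)(\omega)|\le C_sM\,\|\omega\|_s\,\psi_s(\e);\]
\item[(iii)] for $0<s\le2$, $0\le k\le d-1$ and every $f$,
\[|\Phi_X^k(f)-\Phi_Y^k(f)|+\|\overline H_X(f)-\overline H_Y(f)\|\le C_sM\,\|f\|_s\,\e^{s/2}.\]
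\end{itemize}
If $X$ and $Y$ are smooth domains, and $\omega$ lies above $S$ or $\spt f\subset S$, then $M$ may be replaced in (ii) and (iii) by
\[
M(S)=\min\Big(\nu(\R^d),\ \N(S,1)\sup_{z}\nu(B(z,1))\Big),\qquad\nu=\nu_X+\nu_Y.
\]
\end{theorem}

The exponents are again optimal. By Lemmas \ref{lem:offsetdist} and \ref{lem:smoothing} below, the offsets in Proposition \ref{prop:sharp} have bounded relaxed masses and homotopy distance $O(\e)$. The example with $s=1$ shows that (i) is sharp.

Theorem \ref{thm:general} allows the offset parameter to be zero.

\begin{corollary}\label{cor:zero}
If $d_H(K,K')\le\e$ and both $\mu$-reaches exceed $2\e$, then $\dhom(K,K')\le2\e/\mu$. If moreover $\M(K)$ and $\M(K')$ are finite, (i)--(iii) hold for $K$ and $K'$ with $\e/\mu$ in place of $\e$.
\end{corollary}

\begin{proof}
Fix $\mu'<\mu$. Let $\theta:K_{2\e}\to K$ and $\theta':K'_{2\e}\to K'$ be the retractions of Lemma \ref{lem:flow}. The maps $\theta'|_K$ and $\theta|_{K'}$ move points by at most $\e/\mu'$. For $x\in K$, the path from $x$ to $\theta'(x)$ stays in $K'_\e\subset K_{2\e}$, and the path from $\theta'(x)$ to $\theta\theta'(x)$ stays in $K_\e$. Their total length is at most $2\e/\mu'$. Applying $\theta$ to these paths gives a homotopy in $K$ from the identity to $\theta\theta'$, which moves points by at most $4\e/\mu'$. Exchange $K$ and $K'$, and let $\mu'\to\mu$.
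\end{proof}

Convex bodies in a fixed ball have infinite reach. Their relaxed masses are bounded, since $\nu_X(\R^d)\le\mathcal H^{d-1}(\partial X_1)$ for a smooth convex domain. So the exponent $1/(2d+1)$ of \cite[Theorem 1]{HS} can be replaced by $1/2$.

\section{Estimation of curvature measures from point clouds}\label{sec:clouds}

Let $P$ be a finite set with $d_H(P,K)\le\e$. Case (b) of Theorem \ref{thm:offsets} applies with $K'=P$. So the union-of-balls estimator of \cite[Section 5]{CCLT}, unchanged, converges linearly on $C^{1,1}$ test functions. We now estimate the measures of $K$ itself.

\begin{corollary}\label{cor:clouds}
\begin{itemize}
\item[(1)] Suppose that $r_1(K)\ge2$ and $\e\le1/20$, and let $F(x,n)=(x-n,n)$. For $2<s\le3$ and compactly supported $f$,
\[|N(P_1)(F^*(f\omega_k))-\Phi^k_K(f)|\le C_s\,\N(\spt f,1)\,\|f\|_s\,\e.\]
\item[(2)] Suppose that $r_\mu(K)>4\e$ and $\M(K)<\infty$. Among the compact sets with $\mu$-reach larger than $4\e$ and at Hausdorff distance at most $\e$ from $P$, choose a set $\widehat K$ whose relaxed mass is at most twice the infimum. For $0<s\le2$,
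\[|\Phi^k_{\widehat K}(f)-\Phi^k_K(f)|\le C_s\,\M(K)\,\|f\|_s\,(\e/\mu)^{s/2}.\]
\end{itemize}
The same bounds hold for the anisotropic measure.
\end{corollary}

\begin{proof}
For (1), we have $N(K)=F_\sharp N(K_1)$ by \cite[Lemma 4]{CCLT}. Apply Theorem \ref{thm:offsets} to the form $F^*(f\omega_k)$, which lies above $(\spt f)_2$.

For (2), the set $K$ is a competitor, so $\M(\widehat K)\le2\M(K)$. The infimum is positive because the Gauss map of a smooth domain is onto. Since $d_H(K,\widehat K)\le2\e$, Corollary \ref{cor:zero} applies.
\end{proof}

The linear rate is optimal, because the same $P$ can be a sample of $K$ and of a translate of $K$ by $\e/2$. Statement (2) determines the achievable accuracy, but it is not an algorithm.

\section{About the conic normal cycle of a smooth domain}\label{sec:conic}

This section relates the normal cycle to Euler characteristics of sublevel sets. Let $X$ be a smooth domain. Its conic normal cycle (see \cite{AF}) is
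\[
\Lambda_X=(X\times\{0\})\cup\{(x,t\,n(x)):x\in\partial X,\ t\ge0\}\subset\R^d\times\R^d,
\]
with the two pieces oriented as $X$ and as $\partial X\times[0,\infty)$. Their boundaries cancel. In the coordinates $(x,p)$, the form $p\cdot dx$ vanishes on $\Lambda_X$, and hence so does $\varpi=\sum_i dp_i\wedge dx_i$. We use the same letter for $\Lambda_X$ and for the current of integration over it, which acts on forms that decay rapidly in $p$.

Fix a smooth $\zeta$ supported in $(1,2)$ with integral $1$, and let $\pi(x,p)=(x,p/|p|)$. Then
\begin{equation}\label{eq:lift}
N(X)(\omega)=\Lambda_X\big(\pi^*\omega\wedge\zeta(|p|)\,d|p|\big).
\end{equation}

A smooth function $h$ on $\R^d$ is \emph{Morse on $X$} if $\nabla h\ne0$ on $\partial X$ and all critical points of $h$ in $X$ and of $h|_{\partial X}$ are nondegenerate. A point $x$ is \emph{essential} if $(x,-\nabla h(x))\in\Lambda_X$. Its index is the Morse index of $h$ if $x$ is interior, and that of $h|_{\partial X}$ otherwise.

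By Morse theory for manifolds with boundary \cite{GM}, the homotopy type of $X\cap\{h\le t\}$ changes as $t$ increases only by the attachment of one cell of dimension $\ind x$ at the value $h(x)$, for each essential point $x$. Put
\[
e_X(h)=\sum_{x\ \rm essential}(-1)^{\ind x}\,h(x).
\]
Writing $\chi(\cdot)$ for the Euler characteristic, we obtain for two Morse functions
\begin{equation}\label{eq:euler}
e_X(h_1)-e_X(h_0)=\int_\R\big[\chi(X\cap\{h_0\le t\})-\chi(X\cap\{h_1\le t\})\big]\,dt.
\end{equation}

\begin{lemma}\label{lem:stokes}
Let $g,f$ be smooth and let $\rho$ be a Schwartz function on $\R^d$. Put
\[
h_{\sigma,y}(x)=g(x)+\sigma f(x)-y\cdot x,\qquad G_\sigma(x,p)=p+\nabla g(x)+\sigma\nabla f(x).
\]
For each $\sigma\in\R$ and almost every $y$, the function $h_{\sigma,y}$ is Morse on $X$, and its essential points correspond bijectively to the points of $\Lambda_X\cap G_\sigma^{-1}(y)$. Moreover,
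\[
\int\rho(y)\big[e_X(h_{\sigma,y})-e_X(h_{0,y})\big]\,dy=\int_0^\sigma\Lambda_X\big(f\,G_\tau^*(\rho\,dy)\big)\,d\tau.
\]
\end{lemma}

\begin{proof}
The equation $G_\sigma(x,p)=y$ means that $p=-\nabla h_{\sigma,y}(x)$. On $X\times\{0\}$, the Jacobian of $G_\sigma$ is $\det D^2h_{\sigma,y}$. At a point $(x,tn)$ it is the determinant of $t\,Dn+D^2h_{\sigma,y}$ restricted to $T_x\partial X$, and this quadratic form is the Hessian of $h_{\sigma,y}|_{\partial X}$. Sard's theorem, applied to $X\times\{0\}$ and to the full normal bundle of $\partial X$, gives the first assertion. At an essential point the Jacobian has sign $(-1)^{\ind x}$.

Put $G(\tau,x,p)=G_\tau(x,p)$ and $H=g(x)+\tau f(x)-x\cdot G$. By the area formula, $\int\rho(y)\,e_X(h_{\tau,y})\,dy$ is the integral of $H\,G^*(\rho\,dy)$ over $\{\tau\}\times\Lambda_X$. Now
\[
dH=f\,d\tau-p\cdot dx-x\cdot dG.
\]
The term $p\cdot dx$ vanishes on $\R\times\Lambda_X$, and $dG_i\wedge G^*(\rho\,dy)=0$ for all $i$. Therefore $d(H\,G^*(\rho\,dy))=f\,d\tau\wedge G^*(\rho\,dy)$ on $\R\times\Lambda_X$. Apply Stokes' theorem between $\tau=0$ and $\tau=\sigma$. There is no term at infinity, because $X$ is compact and $\rho$ decays rapidly.
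\end{proof}

For a symmetric matrix $Q$, let $\beta_Q$ be the pull-back of $dy=dy_1\wedge\dots\wedge dy_d$ by $(x,p)\mapsto p+Qx$. The next lemma is a version of a standard fact of symplectic linear algebra, used for valuations in \cite{BB}.

\begin{lemma}\label{lem:span}
There are finitely many symmetric matrices $Q_m$, with $I\le Q_m\le2I$, such that the $\beta_{Q_m}$ span the constant $d$-forms on $\R^{2d}$ modulo the multiples of $\varpi$.
\end{lemma}

\begin{proof}
The space of constant $d$-forms is the direct sum of the multiples of $\varpi$ and of $\Pi=\{\beta:\varpi\wedge\beta=0\}$. The symplectic group acts irreducibly on $\Pi$ \cite[Theorem 17.5]{FuH}. The decomposable $d$-forms with Lagrangian kernel belong to $\Pi$ and span a nonzero invariant subspace, so they span $\Pi$. The kernels $\{p=-Qx\}$ of the $\beta_Q$ are dense among Lagrangian subspaces, so the $\beta_Q$ span $\Pi$. Since $\beta_Q$ is polynomial in $Q$, it is enough to let $Q$ range over a nonempty open set. Extract a basis.
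\end{proof}

From now on, $\Theta(x)=(1+|x|)^{-d-1}$.

\begin{lemma}\label{lem:weights}
We have
\[
\int_{\Lambda_X}\Theta(x)\Theta(p)\,d\mathcal H^d\le C+C\int\Theta\,d\nu_X.
\]
If $\partial X$ meets $B(1)$, then $\int\Theta\,d\nu_X\ge1/C$.
\end{lemma}

\begin{proof}
The piece $X\times\{0\}$ contributes at most $\int\Theta\,dx$. The map $((x,n),t)\mapsto(x,tn)$ has Jacobian at most $(1+t)^{d-1}$, which gives the bound for the other piece.

Let $x_0\in\partial X\cap B(1)$. By projection to a nearest point of $\partial X$, every point of $B(x_0,1/2)$ can be written $x+t\,n(x)$ with $x\in\partial X\cap B(2)$ and $|t|\le1/2$. The map $((x,n),t)\mapsto x+tn$ has bounded Jacobian for such $t$. Hence $\nu_X(B(2))\ge1/C$.
\end{proof}

\section{Normal cycles of two close smooth domains}\label{sec:smooth}

In this section $X$ and $Y$ are smooth domains, $\e>d_P(X,Y)$ and $T=N(X)-N(Y)$. The quantities $\nu$ and $M(S)$ are those of Theorem \ref{thm:general}. We prove an estimate for forms that vary at a single scale $\lambda$.

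\begin{proposition}\label{prop:scale}
Let $0<\lambda\le1$. Let $\omega$ be a smooth $(d-1)$-form lying above $S$, whose coefficients satisfy
\begin{equation}\label{eq:scale}
|\nabla_x^a\nabla_n^b\omega|\le\lambda^{-a-b}\qquad\text{for }a\le2,\ a+b\le4.
\end{equation}
Then $|T(\omega)|\le C\,M(S)\min(1,\e/\lambda^2)$.
\end{proposition}

The bound $C\nu(S)\le CM(S)$ is immediate. We may therefore assume that $\e\le1$ for the rest of the section.

We need two lemmas. The first is a local form of the $\chi$-averaging lemma of \cite{CC24}. The second is the main step of the paper.

\begin{lemma}\label{lem:average}
Let $h$ be Morse on $X$ and on $Y$. Suppose that $|\nabla h|\le\ell$ on $\{h\le c'\}$, where $\ell>0$ and $c'>c+2\e\ell$. Let $m$ be the number of essential points on $X$ with value at most $c'$, plus the same number for $Y$. Then
\[
\int_{-\infty}^c\big|\chi(X\cap\{h\le t\})-\chi(Y\cap\{h\le t\})\big|\,dt\le4\,\e\,\ell\,m.
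\]
\end{lemma}

\begin{proof}
Put $\delta=\e\ell$, and write $X^t$ and $Y^t$ for the sublevel sets. The function $\min(h,c')/\ell$ is $1$-Lipschitz. So for $t\le c$, the map $H_k(X^t)\to H_k(X^{t+2\delta})$ factors through $H_k(Y^{t+\delta})$.

Let $m_k(t)$ be the number of essential points of index $k$, on $X$ or on $Y$, with value in $(t,t+2\delta]$. For almost every $t$, the description by cell attachments shows that this map has a kernel of dimension at most $m_{k+1}(t)$, and that the Betti numbers satisfy $b_k(Y^{t+\delta})\le b_k(Y^t)+m_k(t)$. Thus
\[
b_k(X^t)-b_k(Y^t)\le m_k(t)+m_{k+1}(t),
\]
and the same holds with $X$ and $Y$ exchanged. Hence $|\chi(X^t)-\chi(Y^t)|\le2\sum_km_k(t)$. Each essential point is counted for $t$ in an interval of length $2\delta$.
\end{proof}

Write $\rho_\lambda(y)=\lambda^{-d}\rho(y/\lambda)$ and $L=\Lambda_X-\Lambda_Y$. Put
\[
w(x,p)=\Theta(x)\Theta(p),\qquad E=\int_{\Lambda_X}w\,d\mathcal H^d+\int_{\Lambda_Y}w\,d\mathcal H^d.
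\]

\begin{lemma}\label{lem:key}
Let $Q$ be symmetric with $I\le Q\le2I$, and let $0<\lambda\le1$. Let $\rho$ be a Schwartz function whose Fourier transform is supported in $B(1)$. Let $u(x,\eta)$ be smooth and supported in $B(1)\times B(4)$, with $|\nabla_xu|\le\lambda$ and $|\nabla_x^2u|\le1$. Put
\[
U(x,y)=\int u(x,\eta)\,\rho_\lambda(y-\eta)\,d\eta.
\]
Then $|L(U(x,p+Qx)\,\beta_Q)|\le C_\rho\,\e\,E$.
\end{lemma}

\begin{proof}
Fix $\eta\in B(4)$. We use the notation of Lemma \ref{lem:stokes}, with $g(x)=\frac12x\cdot Qx$ and $f=u(\cdot,\eta)$. Note that $|f|\le1$. Put
\[
I_\eta(\sigma)=L\Big(f\,G_\sigma^*\big(\rho_\lambda(y-\eta)\,dy\big)\Big),\qquad J_\eta(\sigma)=\int_0^\sigma I_\eta(\tau)\,d\tau.
\]
The quantity to be estimated is $\int_{B(4)}I_\eta(0)\,d\eta$.

\smallskip\noindent\emph{Step 1: a reproducing formula.}
Fix a Schwartz function $\xi$ on $\R$ such that $\int\xi(\sigma)e^{i\sigma\tau}d\sigma=1$ for $|\tau|\le2$. Differentiating in $\tau$ gives $\int\xi(\sigma)\sigma^je^{i\sigma\tau}d\sigma=0$ for $j\ge1$ and $|\tau|\le1$.

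At each point $(x,p)$, the form $G_\sigma^*dy$ is a polynomial in $\sigma$. The factor $\rho_\lambda(G_0+\sigma\nabla f-\eta)$ is, by Fourier inversion, a superposition of exponentials $e^{i\sigma\tau}$ with $|\tau|\le|\nabla f|/\lambda\le1$. So integrating their product against $\xi(\sigma)\,d\sigma$ returns its value at $\sigma=0$. For every $N$, the product is $O((1+|\sigma|)^{d+N}(1+|p|)^{-N})$ on $B(1)\times\R^d$. Fubini's theorem and an integration by parts therefore give
\begin{equation}\label{eq:reproduce}
I_\eta(0)=\int\xi(\sigma)I_\eta(\sigma)\,d\sigma=-\int\xi'(\sigma)J_\eta(\sigma)\,d\sigma.
\end{equation}

\smallskip\noindent\emph{Step 2: comparison of Euler characteristics.}
Fix $\sigma$. By Lemma \ref{lem:stokes}, $J_\eta(\sigma)=\int\rho_\lambda(y-\eta)D(y)\,dy$, where
\[
D(y)=\big[e_X(h_{\sigma,y})-e_X(h_{0,y})\big]-\big[e_Y(h_{\sigma,y})-e_Y(h_{0,y})\big].
\]
Let $R=1+|\sigma|+|y|$. The functions $h_{\sigma,y}$ and $h_{0,y}$ agree outside $B(1)$ and are at most $R$ on $B(1)$. Their sublevel sets thus coincide for $t\ge R$, and the integral in \eqref{eq:euler} can be stopped at $t=R$.

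Both functions exceed $64R$ outside $B(14R)$, and their gradients are at most $30R$ on $B(14R)$. Apply Lemma \ref{lem:average} to each of them, with $c=R$, $c'=64R$ and $\ell=30R$. The essential points that are counted have $|x|\le14R$ and $|p|\le30R$, so that $1\le CR^{2d+2}w(x,p)$. For almost every $y$ we obtain
\begin{equation}\label{eq:D}
|D(y)|\le C\e R^{2d+3}\sum_{\tau\in\{0,\sigma\}}\ \sum_{(x,p)\in\Lambda,\ G_\tau(x,p)=y}w(x,p),
\end{equation}
where $\Lambda$ is the disjoint union of $\Lambda_X$ and $\Lambda_Y$.

\smallskip\noindent\emph{Step 3: integration.}
Since $|\eta|\le4$ and $\lambda\le1$, we have $R\le5(1+|\sigma|)(1+|y-\eta|/\lambda)$. The rapid decay of $\rho$ gives
\[
R^{2d+3}|\rho_\lambda(y-\eta)|\le C_\rho(1+|\sigma|)^{2d+3}\,\Theta_\lambda(y-\eta).
\]
For $\tau\in\{0,\sigma\}$ we have $|G_\tau-G_0|\le|\sigma|\lambda$, hence
\[
\Theta_\lambda(G_\tau-\eta)\le(1+|\sigma|)^{d+1}\,\Theta_\lambda(G_0-\eta).
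\]
Since $|D^2f|\le1$, the Jacobian of $G_\tau$ on $\Lambda$ is at most $C(1+|\sigma|)^d$. The area formula and \eqref{eq:D} now yield
\[
|J_\eta(\sigma)|\le C_\rho\,\e\,(1+|\sigma|)^{4d+4}\int_\Lambda\Theta_\lambda(p+Qx-\eta)\,w(x,p)\,d\mathcal H^d.
\]
The integral of $\Theta_\lambda$ is a constant independent of $\lambda$. Integrating in $\eta$, we get
\[
\int_{B(4)}|J_\eta(\sigma)|\,d\eta\le C_\rho\,\e\,(1+|\sigma|)^{4d+4}E.
\]
The lemma follows from \eqref{eq:reproduce}, because $\xi'$ decays rapidly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
Suppose first that $\omega$ lies above $B(1)$. We claim that
\begin{equation}\label{eq:local}
|T(\omega)|\le C\,\e\,\lambda^{-2}\int\Theta\,d\nu.
\end{equation}
If neither $\partial X$ nor $\partial Y$ meets $B(1)$, then $T(\omega)=0$. Otherwise Lemma \ref{lem:weights} gives $E\le C\int\Theta\,d\nu$, and it is enough to prove that $|T(\omega)|\le C\e\lambda^{-2}E$.

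The current $L$ vanishes on multiples of $\varpi$. By \eqref{eq:lift} and Lemma \ref{lem:span},
\[
T(\omega)=\sum_mL(a_m\,\beta_{Q_m}),
\]
where the functions $a_m(x,p)$ are supported in $B(1)\times B(2)$ and satisfy the bounds \eqref{eq:scale} up to a constant. Fix $m$, and put $Q=Q_m$ and $\phi(x,y)=a_m(x,y-Qx)$. Then $\phi$ is supported in $B(1)\times B(4)$, and
\[
|\nabla_x^a\nabla_y^b\phi|\le C_0\lambda^{-a-b}\qquad(a\le2,\ a+b\le4),
\]
with $C_0$ depending only on $d$.

Fix a radial Schwartz function $\rho$ whose Fourier transform is supported in $B(1)$ and equals $1$ on $B(1/2)$. The Fourier transform of $\rho-\rho_2$ vanishes near $0$. So $\rho-\rho_2=\Delta\varrho$, where $\varrho$ is also a Schwartz function with Fourier transform supported in $B(1)$. With $t_j=2^{-j}\lambda$ and convolution in $y$,
\[
\phi=\phi*\rho_\lambda+\sum_{j\ge1}\phi*(\rho_{t_j}-\rho_{2t_j})=\phi*\rho_\lambda+\sum_{j\ge1}t_j^2\,(\Delta_y\phi)*\varrho_{t_j}.
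\]
The partial sums converge uniformly and decay rapidly in $y$, uniformly in the number of terms. We may thus apply $L$ term by term.

Lemma \ref{lem:key} applies at scale $\lambda$ to $u=\lambda^2\phi/C_0$. The first term therefore contributes at most $C\e\lambda^{-2}E$. The lemma also applies at scale $t_j$ to $u=t_j\lambda^3\Delta_y\phi/(dC_0)$, for which $|\nabla_xu|\le t_j$ and $|\nabla_x^2u|\le t_j/\lambda\le1$. The $j$-th term therefore contributes at most
\[
C\,\e\,t_j\lambda^{-3}E=C\,2^{-j}\e\,\lambda^{-2}E.
\]
Summing over $j$ and $m$ proves \eqref{eq:local}.

For a general $\omega$, use a partition of unity made of translates of one smooth function, supported in the balls $B(z,1)$ with $z\in d^{-1/2}\mathbb Z^d$. Translating \eqref{eq:local}, we find
\[
|T(\omega)|\le C\,\e\,\lambda^{-2}\sum_{z:\ B(z,1)\cap S\ne\emptyset}\int\Theta(x-z)\,d\nu(x).
\]
The sum is at most $C\nu(\R^d)$, because $\sum_z\Theta(x-z)\le C$. It also has at most $C\N(S,1)$ terms, each at most $C\sup_z\nu(B(z,1))$. So it is at most $CM(S)$.
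\end{proof}

\section{From smooth domains to general sets and offsets}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose first that $X$ and $Y$ are smooth domains. Proposition \ref{prop:scale} extends to $\e=d_P(X,Y)$ by continuity. Replacing $S$ by its unit offset multiplies $M(S)$ by at most $C$.

Fix a smooth $\varphi$ supported in the unit ball of $\R^{2d}$, with integral $1$ and with vanishing moments of orders $1$ and $2$. Let $\omega^t$ be the convolution of the coefficients of $\omega$ with $t^{-2d}\varphi(\cdot/t)$.

\smallskip\noindent\emph{Proof of (ii).}
Write $\omega=\sum_{j\ge0}\gamma_j$, where $\gamma_0=\omega^1$ and $\gamma_j=\omega^{2^{-j}}-\omega^{2^{1-j}}$ for $j\ge1$. Taylor's formula and the moment conditions give $|\nabla^l\gamma_j|\le C\,2^{j(l-s)}\|\omega\|_s$ for $l\le4$. Proposition \ref{prop:scale} with $\lambda=2^{-j}$ yields
\[
|T(\omega)|\le CM(S)\,\|\omega\|_s\sum_{j\ge0}2^{-js}\min(1,4^j\e)\le C_sM(S)\,\|\omega\|_s\,\psi_s(\e).
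\]

\smallskip\noindent\emph{Proof of (iii).}
For $s<2$, this is a special case of (ii). Let $s=2$. By mollification we may assume that $f$ is smooth, with $|\nabla^af|\le C\|f\|_2$ for $a\le2$. The coefficients of $\omega_k$ are smooth and depend only on $n$. So $f\omega_k/(C\|f\|_2)$ satisfies \eqref{eq:scale} with $\lambda=1$, and Proposition \ref{prop:scale} gives the result. The entries of $\overline H$ are treated in the same way.

\smallskip\noindent\emph{Proof of (i).}
Let $\omega$ be smooth, with $\|\omega\|_\infty\le1$ and $\|d\omega\|_\infty\le1$. By Cartan's formula, $\partial_t\omega^t$ is the sum of an exact form and of
\[
\alpha_t=-\int(\iota_z\,d\omega)(\cdot-tz)\,\varphi(z)\,dz.
\]
This is a convolution of the coefficients of $d\omega$ with smooth kernels at scale $t$. Hence $|\nabla^l\alpha_t|\le Ct^{-l}$ for $l\le4$, and likewise $|\nabla^l\omega^1|\le C$. Since $T$ is a cycle, $T(\omega)=T(\omega^1)-\int_0^1T(\alpha_t)\,dt$. Proposition \ref{prop:scale} gives
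\[
|T(\omega)|\le CM\Big(\min(1,\e)+\int_0^1\min(1,\e/t^2)\,dt\Big)\le CM\sqrt\e.
\]

\smallskip
For general $X$ and $Y$, take smooth domains $X_j$ and $Y_j$ converging to them, whose masses converge to numbers arbitrarily close to $\M(X)$ and $\M(Y)$. By the triangle inequality, $\limsup_j d_P(X_j,Y_j)\le\e$. By Theorem \ref{known:CC}, their normal cycles converge to $N(X)$ and $N(Y)$. The masses and supports are bounded, so this convergence holds on all continuous forms. The estimates pass to the limit.
\end{proof}

To deduce Theorem \ref{thm:offsets}, we bound the homotopy distance between the offsets, and we approximate each offset by smooth domains with a local mass bound.

\begin{lemma}\label{lem:offsetdist}
Under hypothesis (a) of Theorem \ref{thm:offsets}, $\dhom(K_r,K'_r)\le2\e/\mu$.
\end{lemma}

\begin{proof}
Fix $\mu'<\mu$. Let $\theta:K_r\to K_{r-2\e}$ and $\theta':K'_r\to K'_{r-2\e}$ be the retractions of Lemma \ref{lem:flow}. Their paths have length at most $2\e/\mu'$. We have
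\[
K_{r-2\e}\subset K'_{r-\e}\subset K_r\cap K'_r,
\]
and the same with $K$ and $K'$ exchanged. So $\theta$ maps $K_r$ into $K'_r$, and $\theta'$ maps $K'_r$ into $K_r$. The path from $x$ to $\theta(x)$ stays in $K_r$. The path from $\theta(x)$ to $\theta'\theta(x)$ stays in $K'_{r-\e}\subset K_r$. Together they give the required homotopy in $K_r$, and the one in $K'_r$ is symmetric. Let $\mu'\to\mu$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
If $\chi_K(1)\ge\mu$, there are smooth domains $Z_j$ such that
\[
\dhom(Z_j,K_1)\to0,\qquad N(Z_j)\to N(K_1),\qquad\sup_z\nu_{Z_j}(B(z,1))\le C\mu^{-d}.
\]
\end{lemma}

\begin{proof}
Let $u=d_K^2/2$, and let $u_j\to u$ be mollifications of $u$ by nonnegative kernels with shrinking supports. The function $u-|x|^2/2$ is a minimum of affine functions. It is therefore concave, and so is $u_j-|x|^2/2$.

By lower semicontinuity, $\chi_K\ge3\mu/4$ near $1$. Let $W$ be given by Lemma \ref{lem:flow} on a small interval around $1$, with $\mu'=2\mu/3$. Since $W$ is continuous, $W\cdot\nabla u_j\le-\mu/2$ on a fixed neighbourhood of $\{d_K=1\}$ for all large $j$. Hence $Z_j=\{u_j\le1/2\}$ is a smooth domain, and
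\[
K_{1-\delta_j}\subset Z_j\subset K_{1+\delta_j}\quad\text{with }\delta_j\to0.
\]
The flow of $W$ retracts both $Z_j$ and $K_1$, each within itself, onto $K_{1-\delta_j}$ along paths of length $O(\delta_j/\mu)$. So $\dhom(Z_j,K_1)\to0$. The flow of $-W$ shows that $V_j=\overline{\R^d\setminus Z_j}$ converges to $V=\overline{\R^d\setminus K_1}$ in the Hausdorff distance.

Let $x\in\partial Z_j$ and $v=\nabla u_j(x)$. By concavity, for every $z$,
\[
u_j(z)\le\tfrac12+\tfrac12\big(|z-x+v|^2-|v|^2\big).
\]
So $Z_j$ contains the ball $B(x-v,|v|)$, and hence the ball of radius $\tau=\mu/2$ tangent to $\partial Z_j$ at $x$. It follows that $V_j$ has reach at least $\tau$, that $\kappa_i\le1/\tau$, and that $(x,t)\mapsto x-t\,n(x)$ is injective on $\partial Z_j\times(0,\tau)$. Theorem \ref{known:RZ}, applied after intersecting $V_j$ and $V$ with a large ball, gives $N(Z_j)\to N(K_1)$.

For $\tau/4\le t\le\tau/2$ and $\kappa\le1/\tau$, one has $1-t\kappa\ge\frac\tau4\sqrt{1+\kappa^2}$, as is seen by separating the cases $\kappa\ge0$ and $\kappa<0$. Therefore
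\[
\Big(\frac\tau4\Big)^d\nu_{Z_j}(B(z,1))\le\int_{\partial Z_j\cap B(z,1)}\int_{\tau/4}^{\tau/2}\prod_i(1-t\kappa_i)\,dt\,d\mathcal H^{d-1}\le\mathcal H^d(B(z,2)),
\]
where the last inequality follows from injectivity and the area formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:offsets}]
Under a dilation, $\Phi^k$ is homogeneous of degree $d-1-k$, and $\overline H$ is homogeneous of degree $d-2$. We may thus assume that $r=1$.

Suppose that (b) holds, and put $R=r_\mu(K)\ge2$. Then
\[
16\e/\mu^2\le4/5<1-2\e,\qquad R-3\sqrt{\e R}\ge2\,(1-3/\sqrt{40})>1.
\]
By Theorem \ref{known:sep}, (a) holds with $\mu/2$ in place of $\mu$. It is therefore enough to treat (a).

Let $Z_j$ and $Z'_j$ be given by Lemma \ref{lem:smoothing} for $K$ and $K'$. By Lemma \ref{lem:offsetdist} and the triangle inequality, $d_P(Z_j,Z'_j)\le3\e/\mu$ for large $j$. For this pair, $M(S)\le C\mu^{-d}\N(S,1)$. Apply the local versions of (ii) and (iii) in Theorem \ref{thm:general}, and let $j\to\infty$.
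\end{proof}

\section{Conclusion and open questions}

Under a mass bound, curvature measures depend in a Lipschitz way on the shape when they are tested against $C^{1,1}$ functions. Below this regularity the optimal exponent is $s/2$. The proof of (iii) applies to every smooth translation-invariant form, so it also covers the second anisotropic measure of \cite{CCLT} in dimension $3$.

Three questions remain. For arbitrary $C^{1,1}$ forms, as opposed to curvature measures, our bound contains a logarithm, and we do not know whether it is necessary. We have not tried to optimize the factor $\mu^{-d}$ in Theorem \ref{thm:offsets}. Finally, it would be useful to replace the minimization in Corollary \ref{cor:clouds}(2) by an algorithm, possibly by inserting the image persistence of \cite{CC24} into formula \eqref{eq:reproduce}.

\end{document}
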